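\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}

\title[Curvature estimate for $p$-convex hypersurfaces]
{A short proof of the curvature estimate for $p$-convex hypersurfaces
of prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong proved a curvature estimate for closed star-shaped $p$-convex
hypersurfaces in $\R^{n+1}$, $p\ge n/2$, on which the product of the $p$-fold
sums of the principal curvatures is a prescribed function of the position and
the normal. We give a short proof with no case distinctions and no algebraic
lemmas about the operator. Besides symmetry, ellipticity, concavity and
homogeneity, the only property of the normalized operator $F$ that we use is
$F(r,1,\dots,1)\ge\sqrt r$ for $r\ge1$.
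\end{abstract}

\maketitle

\section{Introduction}

Let $M=\{\rho(z)z:z\in\Sph^n\}\subset\R^{n+1}$, $\rho>0$, be a closed
star-shaped $C^2$ hypersurface with position vector $X$, outer unit normal
$\nu$ and principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$. Its support
function is $u=\langle X,\nu\rangle=\rho^2(\rho^2+|\nabla\rho|^2)^{-1/2}$. Thus
\begin{equation}\label{C1}
 |X|\le R,\qquad u\ge 2a>0,
\end{equation}
with constants $a,R$ determined by $\inf\rho$ and $\|\rho\|_{C^1}$. As in
\cite[Section 3]{D1}, dependence on $|M|_{C^1}$ means dependence on these two
quantities. Functions of $(X,\nu)$ are defined on an open neighborhood of
$\{(X,\nu(X)):X\in M\}$ in $\R^{n+1}\times\Sph^n$.

For $I\subset\{1,\dots,n\}$ put $\kappa_I=\sum_{i\in I}\kappa_i$. The
hypersurface is \emph{$p$-convex} if $\kappa_I\ge0$ whenever $|I|=p$. We give a
new proof of the following theorem.

\begin{theorem}[Dong {\cite[Theorem 1.1]{D1}}]\label{dong}
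Let $n/2\le p\le n$, let $f\in C^2$ be positive, and let $M$ be a closed
star-shaped $p$-convex hypersurface satisfying
\[
 \prod_{|I|=p}\kappa_I=f(X,\nu).
\]
Then $|\kappa_i|\le C$ on $M$ for all $i$, where $C$ depends only on $n$, $p$,
$|M|_{C^1}$, $\inf f$ and $\|f\|_{C^2}$.
\end{theorem}

\subsection*{Previous work}
The difficulty comes from the dependence of $f$ on $\nu$. It produces a bad
term $-C\kappa_1$ in the maximum principle, where $\kappa_1$ is the largest
curvature. Guan, Ren and Wang \cite{GRW} showed that the corresponding estimate
fails for curvature quotients and proved it for scalar curvature. Spruck and
Xiao \cite{SX} simplified the scalar curvature proof. Chu and Jiao \cite{CJ}
proved Theorem~\ref{dong} for $p=n-1$.

Dong's proof \cite{D1} builds on \cite{CJ} and on Dinew's inequalities for the
operator \cite{Di}. It absorbs $-C\kappa_1$ by a three-case analysis of the
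sums $\kappa_I$. It then bounds the $p$ smallest curvatures, uses this bound to
treat the third-order terms, and finally shows that the equation is uniformly
elliptic at the maximum point. The simplest earlier argument that we know is
Dong's later version for graphs \cite[Sections 2 and 3.1]{D2}. It still needs
Dinew's inequalities, a dichotomy according to whether
$\kappa_n\le-\delta\kappa_1$, a two-case lemma on the sums $\kappa_I$, and
several small parameters.

\subsection*{What is new}
None of this analysis is needed. Let $\Gamma\subset\{\sum_i\kappa_i>0\}$ be an
open, convex, symmetric cone in $\R^n$ containing the positive cone. Call
$F\in C^\infty(\Gamma)$ a \emph{curvature function} if it is symmetric, concave
and homogeneous of degree one, and $F_i:=\partial F/\partial\kappa_i>0$ for all
$i$.

\begin{theorem}\label{main}
Let $F$ be a curvature function such that, for some $\gamma>0$,
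\begin{equation}\label{growth}
 F(r,1,\dots,1)\ge\gamma\sqrt r\qquad\text{for all }r\ge1.
\end{equation}
Let $M$ be a closed star-shaped hypersurface satisfying \eqref{C1},
$\kappa\in\Gamma$ and $F(\kappa)=\psi(X,\nu)$, where $\psi\in C^2$. Then
$|\kappa_i|\le C(n,\gamma,a,R,\|\psi\|_{C^2})$ on $M$ for all $i$.
\end{theorem}

\begin{proof}[Theorem~\ref{main} implies Theorem~\ref{dong}]
Let $N=\binom np$, $\psi=f^{1/N}$, and $F=(\prod_{|I|=p}\kappa_I)^{1/N}$ on
the cone $\Gamma$ where all these $\kappa_I$ are positive. Since $f>0$, the
curvatures of $M$ lie in $\Gamma$. As the geometric mean of the linear
functions $\kappa_I$, $F$ is a curvature function. A fraction $p/n$ of the sets
$I$ contain the index $1$, so for $r\ge1$
\[
 F(r,1,\dots,1)=(r+p-1)^{p/n}\,p^{1-p/n}\ge r^{p/n}\ge\sqrt r.
\]
Finally, $\|\psi\|_{C^2}$ is bounded in terms of $N$, $\inf f$ and
$\|f\|_{C^2}$.
\end{proof}

To our knowledge Theorem~\ref{main} is new. Its proof rests on two
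observations.
\begin{enumerate}
\item The maximum principle gives two good terms, multiples of $F_1\kappa_1^2$
and of $\sum_iF_i$. Their sum is the value of the tangent plane of $F$ at a
point of the form $(A+B,A,\dots,A)$. By concavity it is at least the value of
$F$ at that point. This replaces all the algebra of the operator.
\item The relation $\nabla_i u=\kappa_i\nabla_i(|X|^2/2)$ makes the third-order
terms nonnegative up to a harmless multiple of $F_1$, whatever the signs and
relative sizes of the curvatures. This removes the separate treatment of
negative curvatures.
\end{enumerate}

The framework is borrowed. The test function is the one in \cite{SX,CJ,D1}, and
Step~1 below is the usual computation. Using the off-diagonal second
derivatives of $F$ against third-order terms is a standard device; see
\cite{CW,SUW}.

\section{Standard facts}

Let $h$ be the second fundamental form of $M$. Work at a point, in an
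orthonormal basis with $h_{ij}=\kappa_i\delta_{ij}$ and
$\kappa_1\ge\dots\ge\kappa_n$. Since $\sum_i\kappa_i>0$, we have $\kappa_1>0$
and $|\kappa_i|\le n\kappa_1$. Put $x_i=\langle X,e_i\rangle$ and write
covariant derivatives as subscripts. By the Codazzi equation $h_{ijk}$ is
symmetric, and the Gauss--Weingarten equations and the Ricci identity give
\begin{equation}\label{geom}
\begin{gathered}
 (\tfrac12|X|^2)_i=x_i,\qquad (\tfrac12|X|^2)_{ii}=1-u\kappa_i,\\
 u_i=\kappa_ix_i,\qquad u_{ii}=\sum_kh_{iik}x_k+\kappa_i-u\kappa_i^2,\\
 h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2.
\end{gathered}
\end{equation}

Regard $F$ also as a smooth function of symmetric matrices, through their
eigenvalues. At $\operatorname{diag}(\kappa)$ its derivatives in the direction
of a symmetric matrix $\eta$ are (see \cite{B} and \cite[Theorem 5.1]{A})
\[
 DF[\eta]=\sum_iF_i\eta_{ii},\qquad
 D^2F[\eta,\eta]=\sum_{i,j}\frac{\partial^2F}{\partial\kappa_i\partial\kappa_j}
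 \eta_{ii}\eta_{jj}
 +2\sum_{i<j}\frac{F_i-F_j}{\kappa_i-\kappa_j}\,\eta_{ij}^2,
\]
where a quotient is read as a limit if $\kappa_i=\kappa_j$. Because $F$ is
concave and symmetric, the first sum in $D^2F$ and all the quotients are
nonpositive. Put $b_i=(F_i-F_1)/(\kappa_1-\kappa_i)$ if $\kappa_i<\kappa_1$, and
$b_i=0$ if $\kappa_i=\kappa_1$ (in which case $F_i=F_1$). Then
\begin{equation}\label{b}
 b_i\ge0,\qquad F_i=F_1+(\kappa_1-\kappa_i)b_i,\qquad
 -D^2F[\eta,\eta]\ge2\sum_ib_i\eta_{1i}^2 .
\end{equation}

Finally, $\sum_iF_i\kappa_i=F(\kappa)$ by homogeneity, and a concave function
lies below its tangent planes. Hence
\begin{equation}\label{tangent}
 \sum_iF_i(\kappa)\,\mu_i\ge F(\mu)\qquad\text{for all }\mu\in\Gamma .
\end{equation}

\section{Proof of Theorem~\ref{main}}

As in \cite{D1}, we compute with $M$ of class $C^4$. Section~\ref{reg} gives the
routine justification for $M$ of class $C^2$.

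Put $v=u-a$, so that $a\le v\le R$. Let $A\ge\max\{1,2R\}$ be a constant to be
chosen, and let $X_0$ be a maximum point of
\[
 \log\kappa_{\max}-\log v+\tfrac A2|X|^2 .
\]
We show that $\kappa_{\max}(X_0)<A^2$ if $A$ is large in terms of the data. This
proves the theorem, since it gives
$|\kappa_i|\le n\kappa_{\max}\le nA^2(R/a)e^{AR^2/2}$ on $M$.

Suppose instead that $\kappa_1=\kappa_{\max}(X_0)\ge A^2$. Below, $C$ denotes
constants depending only on $n$, $a$, $R$ and $\|\psi\|_{C^2}$, and not on $A$.

Choose a basis at $X_0$ as in Section 2. Extend $e_1$ to a local unit tangent
field $\xi$ by projecting it onto the tangent spaces and normalizing, and put
$w=h(\xi,\xi)$. At $X_0$ we have $\nabla\xi=0$ and
$\nabla_i\nabla_i\xi\perp e_1$, so $w=\kappa_1$, $w_i=h_{11i}$ and
$w_{ii}=h_{11ii}$. Since $w\le\kappa_{\max}$, the function
\[
 \Phi=\log w-\log v+\tfrac A2|X|^2
\]
has a local maximum at $X_0$. All computations are made at this point.

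\subsection*{Step 1: the maximum principle}
Let $F^{ij}=\partial F/\partial h_{ij}$, identify $T_XM$ with $T_\nu\Sph^n$,
and put
\[
 L\varphi=\sum_{i,j}F^{ij}\varphi_{ij}-d_\nu\psi(\nabla\varphi),
 \qquad Q=\sum_iF_i\kappa_i^2 .
\]
Along the geodesic of $M$ tangent to $e_1$, the curve $(X,\nu)$ in
$\R^{n+1}\times\Sph^n$ has velocity $(e_1,\kappa_1e_1)$ and covariant
acceleration $(-\kappa_1\nu,\nabla w)$ at $X_0$. Differentiating
$F(h)=\psi(X,\nu)$ once along $e_k$, and twice along this geodesic, gives
\begin{gather*}
 \sum_iF_ih_{iik}=d_X\psi(e_k)+\kappa_k\,d_\nu\psi(e_k),\\
 \sum_iF_ih_{ii11}+D^2F[\nabla_1h,\nabla_1h]\ge d_\nu\psi(\nabla w)-C\kappa_1^2 .
\end{gather*}
By \eqref{geom}, \eqref{b}, $h_{1i1}=w_i$ and $\sum_iF_i\kappa_i=\psi$, it
follows that
\begin{equation}\label{L}
 Lw\ge2\sum_ib_iw_i^2-\kappa_1Q-C\kappa_1^2,\qquad
 Lu\le C-uQ,\qquad
 L(\tfrac12|X|^2)\ge\sum_iF_i-C .
\end{equation}
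Write $t_i=w_i/\kappa_1$ and $s_i=v_i/v=\kappa_ix_i/v$. The condition
$\nabla\Phi=0$ says that
\begin{equation}\label{crit}
 t_i-s_i=-Ax_i .
\end{equation}
Insert \eqref{L} into
\[
 0\ge L\Phi=\frac{Lw}{\kappa_1}-\frac{Lu}{v}+A\,L(\tfrac12|X|^2)
 -\sum_iF_i(t_i^2-s_i^2).
\]
Since $(u/v-1)Q=(a/v)Q\ge(a/R)\kappa_1^2F_1$ and $1\le A\le\kappa_1$, we get
\begin{equation}\label{basic}
 C\kappa_1\ge\frac aR\,\kappa_1^2F_1+A\sum_iF_i+T,\qquad
 T:=\sum_i\bigl[2\kappa_1b_it_i^2-F_i(t_i^2-s_i^2)\bigr].
\end{equation}

\subsection*{Step 2: the third-order terms}
Substituting $F_i=F_1+(\kappa_1-\kappa_i)b_i$ gives the identity
\[
 T=\sum_ib_i\bigl[\kappa_1(t_i^2+s_i^2)+\kappa_i(t_i^2-s_i^2)\bigr]
 -F_1\sum_i(t_i^2-s_i^2).
\]
Every bracket is nonnegative. Indeed, $\kappa_i(t_i-s_i)=-A\kappa_ix_i=-Avs_i$
by \eqref{crit}, so
\[
 |\kappa_i(t_i^2-s_i^2)|=Av\,|s_i(t_i+s_i)|\le2AR\,(t_i^2+s_i^2)
 \le\kappa_1(t_i^2+s_i^2).
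\]
Also $t_i^2-s_i^2=A(A-2\kappa_i/v)x_i^2\le CA\kappa_1\le C\kappa_1^2/A$. Hence
$T\ge-(C/A)\kappa_1^2F_1$, and for large $A$ inequality \eqref{basic} becomes
\[
 C\kappa_1\ge BF_1+A\sum_iF_i,\qquad B:=\frac{a}{2R}\,\kappa_1^2 .
\]

\subsection*{Step 3: the tangent plane}
Apply \eqref{tangent} with $\mu=(A+B,A,\dots,A)$, and then \eqref{growth}:
\[
 C\kappa_1\ge F(A+B,A,\dots,A)=A\,F\Bigl(1+\frac BA,1,\dots,1\Bigr)
 \ge\gamma\sqrt{AB}=\gamma\sqrt{\frac{aA}{2R}}\;\kappa_1 .
\]
Since $C$ does not depend on $A$, this is false for large $A$. \qed

\section{Remarks}

\subsection{Regularity}\label{reg}
Suppose that $M$ is only $C^2$. Locally it is the graph of a $C^2$ solution of
an elliptic equation that is $C^2$ in all its arguments. Difference quotients
and interior $L^q$ estimates show that the solution is in
$W^{3,q}_{\mathrm{loc}}$ for all $q<\infty$. Linear regularity for the
differentiated equation then gives $C^{3,\alpha}_{\mathrm{loc}}$ and
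$W^{4,q}_{\mathrm{loc}}$ \cite[Theorems 9.11 and 9.19]{GT}. So
$\Phi\in W^{2,q}\cap C^1$ near $X_0$, and the Ricci identity and the twice
differentiated equation hold almost everywhere.

These two identities eliminate the fourth derivatives of $M$ from $L\Phi$. Thus
$L\Phi$ agrees almost everywhere with a continuous function, and Step~1
estimates the value of that function at $X_0$. If the value were positive,
$\Phi$ would be a strict subsolution near an interior maximum, contrary to the
strong maximum principle in $W^{2,n}_{\mathrm{loc}}$ \cite[Theorem 9.6]{GT}. So
\eqref{basic} holds, and Steps 2 and 3 are unchanged.

\subsection{Step 2 is needed only when $n=2p$}
For Theorem~\ref{dong} with $p>n/2$, take $A=0$ and
$v=u-\frac a2(1+|X|^2/R^2)$ instead. Then $t_i=s_i$ at the maximum point, so the
bad third-order terms cancel exactly. If $\kappa_1\ge1$ there, \eqref{L} and
\eqref{tangent} give
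\[
 C\kappa_1\ge\kappa_1^2F_1+\sum_iF_i\ge F(1+\kappa_1^2,1,\dots,1)
 \ge\kappa_1^{2p/n},
\]
which bounds $\kappa_1$.

\subsection{Other consequences}
The constant in Theorem~\ref{dong} depends on $f$ only through
$\|f^{1/N}\|_{C^2}$, since Theorem~\ref{main} uses no lower bound for $\psi$.

Theorem~\ref{main} also covers other equations. Let $1\le p\le n$,
$m=\binom{n-1}{p-1}$ and $0\le l<k\le N=\binom np$. Let $\sigma_j$ be the $j$th
elementary symmetric function of the $N$ sums $\kappa_I$. It is well known that
$F=(\sigma_k/\sigma_l)^{1/(k-l)}$ is a curvature function on
$\{\sigma_1,\dots,\sigma_k>0\}$; see \cite[Section 2]{GoT}. At
$(r,1,\dots,1)$, $r\ge1$, the function $\sigma_j$ is a positive polynomial in
$r$ of degree $\min\{j,m\}$. So \eqref{growth} holds exactly when
$\min\{k,m\}-\min\{l,m\}\ge(k-l)/2$, that is, when
\[
 k+l\le2\binom{n-1}{p-1}.
\]
This range contains the scalar curvature estimate of \cite{GRW} ($p=1$, $k=2$,
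$l=0$) and the estimate of \cite{CJ} ($p=n-1$, $l=0$). It also contains the
range $k\le m+1$, $l<m$ used in \cite{GoT}, where the estimate is credited to
Zhou. For $k=N$ and $l=0$ the condition is exactly $p\ge n/2$. We make no claim
about Theorem~\ref{dong} for $p<n/2$.

\end{document}
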